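\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\LL}{\tilde{L}^2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal Regularity by Comparison]{A Comparison Proof of Optimal Regularity for the Thin Obstacle Problem with H\"older Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of R\"uland and Shi that solutions of the interior thin obstacle problem with $C^{0,\alpha}$ coefficients and $C^{1,\alpha}$ obstacles are $C^{1,\min\{\alpha,1/2\}}$ on each side of the obstacle if $\alpha\neq 1/2$. For $\alpha=1/2$ the gradient has the modulus of continuity $r^{1/2}|\ln r|$. All exponents are treated by one recursion, which comes from the maximum principle and the intermediate value theorem. No blow-up, Liouville theorem, Weiss energy or epiperimetric inequality is needed.
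\end{abstract}

\subjclass[2020]{Primary 35R35}
\keywords{Thin obstacle problem, H\"older coefficients, optimal regularity, comparison principle}

\maketitle

\section{Introduction}

\subsection{Problem and Setting}
This article is concerned with the sharp regularity of solutions to the \emph{interior thin obstacle problem} when the coefficients are merely H\"older continuous.

We write $x=(x',x_{n+1})\in\R^{n+1}$, $n\geq1$, and
\[
B_r^\pm(x_0):=B_r(x_0)\cap\{\pm x_{n+1}>0\},\qquad B_r'(x_0):=B_r(x_0)\cap\{x_{n+1}=0\},
\]
omitting the center if it is the origin. Let $\alpha\in(0,1)$, and let the matrix field $A=(a^{ij})$ and the vector field $g=(g^i)$ belong to $C^{0,\alpha}(B_1)$. Assume that $A(x)\xi\cdot\xi\geq\lambda|\xi|^2$ for some $\lambda>0$ and all $x,\xi$. We call $w\in W^{1,2}(B_1)$ a \emph{solution} if $w\geq0$ on $B_1'$ and
\begin{equation}\label{eq:vi}
\int_{B_1}(A\nabla w+g)\cdot\nabla\eta\,dx\geq0\quad\text{for all }\eta\in W^{1,2}_0(B_1)\text{ with }w+\eta\geq0\text{ on }B_1'.
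\end{equation}
A $C^{1,\alpha}$ obstacle on a $C^{1,\alpha}$ hypersurface is locally brought into this form by flattening the hypersurface and subtracting an extension of the obstacle. We impose no symmetry on $A$ or $w$, and no normalization on $A$ or $g$.

\subsection{Main result and ideas}
We prove the optimal regularity theorem of R\"uland and Shi \cite[Theorem 1]{RS17} in the following form.

\begin{thm}\label{thm:main}
Let $w$ be a solution of \eqref{eq:vi} and set $M:=\|w\|_{L^2(B_1)}+[g]_{C^{0,\alpha}(B_1)}$. There is a constant $C=C(n,\alpha,\lambda,\|A\|_{C^{0,\alpha}(B_1)})$ such that the following holds.
\begin{itemize}
\item[(i)] If $\alpha\neq1/2$, then $\|w\|_{C^{1,\min\{\alpha,1/2\}}(B_{1/2}^\pm)}\leq CM$.
\item[(ii)] If $\alpha=1/2$, then $\|w\|_{C^1(B_{1/2}^\pm)}\leq CM$ and
\[
|\nabla w(x)-\nabla w(\tilde x)|\leq CM|x-\tilde x|^{1/2}\big(2+\big|\ln|x-\tilde x|\big|\big),\qquad x,\tilde x\in B_{1/2}^\pm.
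\]
In particular, $\|w\|_{C^{1,\beta}(B_{1/2}^\pm)}\leq C_\beta M$ for every $\beta\in(0,1/2)$.
\end{itemize}
\end{thm}

The exponent cannot exceed $\alpha$, by linear theory, or $1/2$, because of the solution $\Ree(x_1+i|x_{n+1}|)^{3/2}$. For the logarithm in (ii) see \cite[Section 3.2]{RS17}. The second theorem of \cite{RS17}, on the regular part of the free boundary, is not treated here.

\begin{rmk}
In \cite{RS17} the bound is written as $C\|w\|_{L^2(B_1)}$ with $C$ depending on $\|g\|_{C^{0,\alpha}}$, and it is proved under the normalization $\|w\|_{L^2(B_1)}=1$. Theorem \ref{thm:main} contains that statement. Without the normalization, the term $[g]_{C^{0,\alpha}}$ in $M$ is necessary. To see this, take $A=I$, $w(x)=\epsilon^{1+\alpha}\chi((x-e_{n+1}/4)/\epsilon)$ with $0\not\equiv\chi\in C_0^\infty(B_1)$, and $g=-\nabla w$, and let $\epsilon\to0$.
\end{rmk}

Let us describe the argument. For the Laplacian, consider an even solution which vanishes at the origin together with its normal derivative. Its $L^2$ average drops by at least the factor $2^{-3/2}$ when the radius is halved. To reach the exponent $1/2$ by iteration, this factor has to be passed on to $w$ with no multiplicative loss. The obstruction is that the solution for the Laplacian with the boundary values of $w$ need not vanish in this way at a given free boundary point of $w$.

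We remove the obstruction by changing the boundary values. After freezing the coefficients at a free boundary point, let $h_t$ be the solution for the Laplacian in $B_r$ with data $w+t|x_{n+1}|$. An explicit barrier gives
\[
h_{-\tau}-C|x|^{1+\alpha}\leq w\leq h_\tau+C|x|^{1+\alpha}\quad\text{in }B_r,\qquad \tau=Kr^\alpha.
\]
The error vanishes at the center. It follows that $h_{-\tau}$ touches the obstacle there and that $h_\tau$ has no flux there. Hence some intermediate $h_t$ has both properties, and it is within $Cr^{1+\alpha}$ of $w$. The $L^2$ averages of the even part $w^e$ therefore satisfy
\begin{equation}\label{eq:idea}
\|w^e\|_{\LL(B_{r/2})}\leq2^{-3/2}\|w^e\|_{\LL(B_r)}+Cr^{1+\alpha}.
\end{equation}
The cases $\alpha<1/2$, $\alpha=1/2$ and $\alpha>1/2$ are the three ways in which the resulting geometric sum can behave.

Besides linear elliptic theory, we use only the classical results for the Laplacian with zero obstacle that are stated in Theorem \ref{thm:classical}. These are also used in \cite{RS17}.

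\subsection{Background}
H\"older continuity of the gradient was established by Caffarelli \cite{Ca79}, Kinderlehrer \cite{Ki81} and Uraltseva \cite{Ur87}. For the Laplacian, the exponent $1/2$ is due to Athanasopoulos and Caffarelli \cite{AC04}, and Almgren's frequency was brought to the problem in \cite{ACS08}. Weakly differentiable coefficients were then handled by frequency formulas \cite{Gu09}, \cite{GS14} and by Carleman estimates \cite{KRS17}.

R\"uland and Shi \cite{RS17} reached H\"older coefficients by combining Andersson's linearization \cite{An16} with the epiperimetric inequality of \cite{FS16}, \cite{GPS16}. They first prove almost optimal regularity, and then convergence at a rate to the $3/2$-homogeneous profiles. We know of no other proof of the full theorem. The closest later works are those on almost minimizers by Jeon and Petrosyan \cite{JP} and by Jeon, Petrosyan and Smit Vega Garcia \cite{JPS}. They obtain $C^{1,\beta}$ regularity for some $\beta>0$ and, under symmetry assumptions, optimal growth, again by means of the epiperimetric inequality. Spadaro \cite{Sp26} recently proved $C^{1,1/2}$ regularity for smooth quasilinear energies and $C^{1,1}$ obstacles, using almost optimal regularity and a perturbed frequency estimate.

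Several of our ingredients come from earlier work. Lemma \ref{lem:energy} and the freezing of coefficients are as in \cite{JP}, \cite{JPS}. That the antisymmetric part of $A$ drops out, and that the odd part can be estimated through a linear equation, is also used in \cite{Sp26}. For the classical obstacle problem, Armstrong and Blank \cite[Lemma 5.1]{AB} vary boundary data in order to place a given point on the free boundary. Monotone families of Signorini solutions are studied in \cite{FR}. What we add is the two-sided bound of Proposition \ref{prop:trap} and its use to derive \eqref{eq:idea}.

\subsection{Outline}
Section \ref{sec:lip} collects the known results that we need and shows that solutions are Lipschitz continuous. In Section \ref{sec:opt} we construct the comparison solutions, deduce the growth at free boundary points and prove Theorem \ref{thm:main}.

\section{Lipschitz Regularity}\label{sec:lip}

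The aim of this section is a gradient bound (Proposition \ref{prop:lip}). It will let us regard the variable part of the coefficients as an inhomogeneity of size $|x|^\alpha$.

Dividing $w$ and $g$ by $M$, we assume from now on that $M\leq1$. The letters $C$ and $c$ denote positive constants depending only on $n,\alpha,\lambda$ and $\|A\|_{C^{0,\alpha}}$. We set $\|u\|_{\LL(U)}:=(\fint_U|u|^2)^{1/2}$, and we write $u^e$ and $u^o$ for the even and odd parts of $u$ in $x_{n+1}$.

For $F\in L^2(B_r,\R^{n+1})$ we say that $u$ \emph{solves $P(F)$ in $B_r$} if it is a solution of \eqref{eq:vi} with $B_1,A,g$ replaced by $B_r,I,F$. Given $f\in W^{1,2}(B_r)$ with $f\geq0$ on $B_r'$, let $H_r[f]$ be the solution of $P(0)$ in $f+W^{1,2}_0(B_r)$. It minimizes the Dirichlet energy among the functions in this class that are nonnegative on $B_r'$.

\subsection{Auxiliary estimates}
We start with the classical facts. On the plane $\{x_{n+1}=0\}$, the derivative $\p_{n+1}$ of an even function is always taken from above.

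\begin{thm}[\cite{AC04}, {\cite[Section 2 and Lemma 1]{ACS08}}; see also {\cite[Chapter 9]{PSU}}]\label{thm:classical}
Let $h$ be an even solution of $P(0)$ in $B_1$.
\begin{itemize}
\item[(i)] We have $h\in C^{1,1/2}_{loc}(B_1^+\cup B_1')$ and $\|h\|_{C^{1,1/2}(B_{1/2}^+)}\leq C_n\|h\|_{L^2(B_1)}$. The function $h$ is harmonic outside $B_1'\cap\{h=0\}$, and on $B_1'$ it satisfies $\p_{n+1}h\leq0$ and $h\,\p_{n+1}h=0$.
\item[(ii)] If $h(0)=0$ and $h\not\equiv0$, then $\ln\fint_{\p B_r}h^2$ is a convex function of $\ln r$ for $r\in(0,1)$.
\end{itemize}
\end{thm}

Part (ii) is Almgren's monotonicity formula, since the derivative of this function is twice the frequency. Part (i) has the following consequence.

\begin{lem}\label{lem:energy}
Let $h$ solve $P(0)$ in $B_r$. Then $h^e$ solves $P(0)$, $h^o$ is harmonic, and
\[
\|\nabla h\|_{\LL(B_{r/2})}\leq\|\nabla h\|_{\LL(B_r)}.
\]
\end{lem}

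\begin{proof}
We have $\int\nabla h^e\cdot\nabla\eta=\int\nabla h\cdot\nabla\eta^e$ and $\int\nabla h^o\cdot\nabla\eta=\int\nabla h\cdot\nabla\eta^o$. On $B_r'$ we have $\eta^e=\eta$ and $\eta^o=0$, so that $\pm\eta^o$ are always admissible. This gives the first two claims.

The function $|\nabla h^e|^2$ is continuous in $B_r$ and subharmonic off $B_r'$. Consider a point of $B_r'$ at which it is positive. If $h>0$ there, then $h^e$ is harmonic nearby. If $h=0$ there, then the tangential gradient vanishes, so $\p_{n+1}h^e<0$ and hence $h=0$ on a neighborhood in $B_r'$. The odd reflection of $h^e|_{B_r^+}$ is then harmonic nearby. In both cases $|\nabla h^e|^2$ is subharmonic near the point. Being nonnegative, it is thus subharmonic in $B_r$. So is $|\nabla h^o|^2$. The last claim follows, because $\fint_{B_\rho}|\nabla h|^2=\fint_{B_\rho}(|\nabla h^e|^2+|\nabla h^o|^2)$ for all $\rho\leq r$.
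\end{proof}

Next we record the Caccioppoli and Schauder estimates for $w$.

\begin{lem}\label{lem:linear}
Let $B_r(x_0)\subset B_1$, $b\in\R$ and $u:=w-bx_{n+1}$.
\begin{itemize}
\item[(i)] We have $\|\nabla u\|_{\LL(B_{r/2}(x_0))}\leq Cr^{-1}\|u\|_{\LL(B_r(x_0))}+C(1+|b|)r^\alpha$.
\item[(ii)] Suppose that $B_r'(x_0)$ is empty, or that $w$ is continuous and positive on it, or that $w$ vanishes on it. Then
\[
\|\nabla u\|_{L^\infty(B^\pm_{r/2}(x_0))}+r^\alpha[\nabla u]_{C^{0,\alpha}(B^\pm_{r/2}(x_0))}\leq C\|\nabla u\|_{\LL(B_r(x_0))}+C(1+|b|)r^\alpha.
\]
\end{itemize}
\end{lem}

\begin{proof}
Constant vectors may be subtracted from $g$ in \eqref{eq:vi}. Hence $u$ solves \eqref{eq:vi} with $g$ replaced by $\tilde g:=g-g(x_0)+b(A-A(x_0))e_{n+1}$, where $\tilde g(x_0)=0$ and $[\tilde g]_{C^{0,\alpha}}\leq C(1+|b|)$. For (i), test with $\eta=-\zeta^2u$, where $0\leq\zeta\leq1$ is a cut-off function.

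In the first two cases of (ii), $\dv(A\nabla u+\tilde g)=0$ in $B_r(x_0)$. In the third case this equation holds in $B_r^\pm(x_0)$, with $u=0$ on $B_r'(x_0)$. So (ii) follows from the interior and boundary Schauder estimates \cite[Chapter 5]{GM}, applied in balls and half-balls of radius comparable to $r$.
\end{proof}

\subsection{The gradient bound}
We now freeze the coefficients. For $y\in B_{7/8}'$ let $T_y$ be the upper triangular matrix with positive diagonal such that $T_yT_y^t=\frac12(A(y)+A(y)^t)$. It depends continuously on $y$, it satisfies $|T_y|+|T_y^{-1}|\leq C$, and $(T_yx)_{n+1}$ is a positive multiple of $x_{n+1}$. Fix $r_0=c\in(0,1)$ such that $T_yB_{r_0}\subset B_{1/16}$ for all such $y$, and set
\[
w_y(x):=w(y+T_yx),\qquad x\in B_{r_0}.
\]
The matrix $T_y^{-1}A(y)T_y^{-t}$ is the identity plus a constant antisymmetric matrix, and the latter contributes nothing to \eqref{eq:vi}. Hence $w_y$ solves $P(F_y)$ in $B_r$ for every $r\leq r_0$, where
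\[
F_y(x):=T_y^{-1}\big[(A(z)-A(y))\nabla w(z)+g(z)-g(y)\big],\qquad z=y+T_yx.
\]
In particular,
\begin{equation}\label{eq:F}
|F_y(x)|\leq C|x|^\alpha(1+|\nabla w_y(x)|).
\end{equation}

\begin{prop}[Lipschitz regularity]\label{prop:lip}
The function $w$ is Lipschitz continuous in $B_{7/8}$, and $|w|+|\nabla w|\leq C$ there.
\end{prop}

\begin{proof}
Lemma \ref{lem:linear} (i) and a covering give $\|\nabla w\|_{L^2(B_{15/16})}\leq C$. Let $y\in B_{7/8}'$, $r\leq r_0$ and $h:=H_r[w_y]$. Testing the inequalities for $w_y$ and $h$ with $\pm(h-w_y)$ and adding them, we get $\|\nabla(w_y-h)\|_{L^2(B_r)}\leq\|F_y\|_{L^2(B_r)}$. Put $D(r):=1+\|\nabla w_y\|_{\LL(B_r)}$. By Lemma \ref{lem:energy}, the minimality of $h$ and \eqref{eq:F},
\[
D(r/2)\leq1+\|\nabla h\|_{\LL(B_r)}+C\|F_y\|_{\LL(B_r)}\leq(1+Cr^\alpha)D(r).
\]
The product of these factors over dyadic radii converges, so $D(2^{-k}r_0)\leq CD(r_0)\leq C$ for all $k\geq0$. Therefore $\|\nabla w\|_{\LL(B_r(y))}\leq C$ for all $y\in B_{7/8}'$ and $r\leq1/16$.

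Now let $x\in B_{7/8}\setminus B_1'$ and $d:=\min\{|x_{n+1}|,1/32\}$. Either $B_d(x)\subset B_{2d}((x',0))$ or $d=1/32$. In both cases $\|\nabla w\|_{\LL(B_d(x))}\leq C$, and Lemma \ref{lem:linear} (ii) with $b=0$ yields $|\nabla w(x)|\leq C$. The bound on $w$ follows from $\|w\|_{L^2(B_1)}\leq1$.
\end{proof}

We can now define the \emph{free boundary} $\Gamma_w$ as the boundary of $B_{7/8}'\cap\{w>0\}$ relative to $B_{7/8}'$.

\section{Optimal Regularity}\label{sec:opt}

This section contains the core of the proof. In Section \ref{subsec:comp} we approximate $w$ at a free boundary point by solutions for the Laplacian that decay at the rate $3/2$. In Section \ref{subsec:growth} we iterate this and conclude. By Proposition \ref{prop:lip} and \eqref{eq:F}, the map $y\mapsto w_y$ is continuous from $B_{3/4}'$ to $C(\overline{B_{r_0}})$, and
\begin{equation}\label{eq:F2}
|w_y(x)|\leq C,\qquad|F_y(x)|\leq C|x|^\alpha\qquad\text{for }y\in B_{3/4}',\ x\in B_{r_0}.
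\end{equation}

\subsection{The comparison solutions}\label{subsec:comp}
For a solution $h$ of $P(0)$ in $B_r$ we combine the height and the flux at the origin into the single number
\[
\sigma(h):=h(0)+\p_{n+1}h^e(0).
\]

\begin{lem}\label{lem:sigma}
For solutions $h$ of $P(0)$ in $B_r$ the following holds.
\begin{itemize}
\item[(i)] $\sigma(h)>0$ if and only if $h(0)>0$.
\item[(ii)] $\sigma$ is continuous under uniform convergence.
\item[(iii)] If $\sigma(h)=0$, then $\|h^e\|_{\LL(B_{r/2})}\leq2^{-3/2}\|h^e\|_{\LL(B_r)}$.
\end{itemize}
\end{lem}

\begin{proof}
We apply Theorem \ref{thm:classical} to $h^e$. The sign conditions give (i). The $C^{1,1/2}$ estimate and the Arzel\`a--Ascoli theorem give (ii).

If $\sigma(h)=0$, then $h(0)=0$ by (i), and so $\p_{n+1}h^e(0)=0$. The tangential gradient vanishes at the origin too, since $h\geq0$ on $B_r'$. Hence $h^e=O(|x|^{3/2})$. Unless $h^e\equiv0$, the logarithm of $\rho^{-3}\fint_{\p B_\rho}(h^e)^2$ is thus a convex function of $\ln\rho$ that is bounded above as $\rho\to0$. It is therefore nondecreasing. Comparing the radii $\rho/2$ and $\rho$ and integrating in $\rho$, we obtain (iii).
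\end{proof}

We use the maximum principle in the following form.

\begin{lem}[Comparison]\label{lem:comp}
Let $u_1$ and $u_2$ solve $P(F_1)$ and $P(F_2)$ in $B_r$. Let $\psi\in W^{1,2}(B_r)$ satisfy
\[
\Delta\psi+\dv(F_1-F_2)\leq0\ \text{ weakly in }B_r,\qquad\psi\geq0\ \text{ on }B_r'.
\]
If $u_1\leq u_2+\psi$ on $\p B_r$, then $u_1\leq u_2+\psi$ in $B_r$.
\end{lem}

\begin{proof}
Let $\eta:=(u_1-u_2-\psi)_+\in W^{1,2}_0(B_r)$. Both $u_1-\eta=\min\{u_1,u_2+\psi\}$ and $u_2+\eta$ are nonnegative on $B_r'$. Hence
\[
\int|\nabla\eta|^2=\int(\nabla u_1+F_1)\cdot\nabla\eta-\int(\nabla u_2+F_2)\cdot\nabla\eta-\int(\nabla\psi+F_1-F_2)\cdot\nabla\eta\leq0.\qedhere
\]
\end{proof}

Taking $\psi$ constant, we see that
\begin{equation}\label{eq:contr}
\|H_r[f_1]-H_r[f_2]\|_{L^\infty(B_r)}\leq\|f_1-f_2\|_{L^\infty(B_r)}.
\end{equation}
To absorb $F_y$ we use the usual Newtonian potential with its affine part removed.

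\begin{lem}\label{lem:phi}
For each $y\in B_{3/4}'$ there is $\phi\in W^{1,2}(B_{r_0})$ with $\Delta\phi+\dv F_y=0$ and $|\phi(x)|\leq C_0|x|^{1+\alpha}$, where $C_0\leq C$ is independent of $y$.
\end{lem}

\begin{proof}
Let $G$ be the gradient of the fundamental solution of $-\Delta$ in $\R^{n+1}$, so that $|D^jG(z)|\leq C|z|^{-n-j}$ for $j\leq2$. Set
\[
\phi(x):=\int_{B_{r_0}}\big[G(x-z)-G(-z)-DG(-z)x\big]\cdot F_y(z)\,dz.
\]
By \eqref{eq:F2}, each of the three terms is integrable. So $\phi$ differs by an affine function from $G*(F_y\chi_{B_{r_0}})$, which lies in $W^{1,2}_{loc}$ and solves the equation. We estimate the terms separately for $|z|\leq2|x|$ and use Taylor's formula for $|z|>2|x|$. As $0<\alpha<1$, this gives
\begin{align*}
|\phi(x)|&\leq C\int_{|z|\leq2|x|}\big(|x-z|^{-n}+|z|^{-n}+|x||z|^{-n-1}\big)|z|^\alpha dz\\
&\quad+C|x|^2\int_{|z|>2|x|}|z|^{\alpha-n-2}dz\leq C|x|^{1+\alpha}.\qedhere
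\end{align*}
\end{proof}

For fixed $r\in(0,r_0]$ we now consider the family
\[
h_{y,t}:=H_r\big[w_y+t|x_{n+1}|\big],\qquad y\in B_{3/4}',\ t\in\R.
\]
It is defined for both signs of $t$, because $|x_{n+1}|$ vanishes on $B_r'$.

\begin{prop}[Two-sided bound]\label{prop:trap}
Let $K:=C_0(n+\alpha)/\alpha$ and $\tau:=Kr^\alpha$. Then for all $y\in B_{3/4}'$,
\begin{equation}\label{eq:trap}
h_{y,-\tau}-C|x|^{1+\alpha}\leq w_y\leq h_{y,\tau}+C|x|^{1+\alpha}\quad\text{in }B_r.
\end{equation}
\end{prop}

\begin{proof}
The function
\[
\Psi(x):=|x|^{1+\alpha}-\frac{n+\alpha}{\alpha}|x_{n+1}|^{1+\alpha}
\]
lies in $C^1\cap W^{2,1}_{loc}$ and is superharmonic, since
\[
\Delta\Psi=(1+\alpha)(n+\alpha)\big(|x|^{\alpha-1}-|x_{n+1}|^{\alpha-1}\big)\leq0.
\]
With $\phi$ from Lemma \ref{lem:phi}, let $\psi^\pm:=C_0\Psi\pm\phi$. In $B_r$ we then have
\[
\Delta\psi^\pm\pm\dv F_y\leq0,\qquad-\tau|x_{n+1}|\leq-K|x_{n+1}|^{1+\alpha}\leq\psi^\pm\leq2C_0|x|^{1+\alpha}.
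\]
The lower bound shows that $\psi^\pm\geq0$ on $B_r'$. It also shows that $w_y\leq h_{y,\tau}+\psi^+$ and $h_{y,-\tau}\leq w_y+\psi^-$ on $\p B_r$. By Lemma \ref{lem:comp} both inequalities hold in $B_r$, and the upper bound on $\psi^\pm$ gives \eqref{eq:trap}.
\end{proof}

At a free boundary point we can select the right member of the family.

\begin{prop}[Approximation]\label{prop:select}
Let $y\in\Gamma_w\cap B_{3/4}$ and $r\in(0,r_0]$. There is a solution $h$ of $P(0)$ in $B_r$ such that
\[
\sigma(h)=0\qquad\text{and}\qquad|w_y-h|\leq Cr^{1+\alpha}\ \text{ in }B_r.
\]
\end{prop}

\begin{proof}
By \eqref{eq:contr} and Lemma \ref{lem:sigma} (ii), $\sigma(h_{y,t})$ is continuous in $(y,t)$. We evaluate \eqref{eq:trap} at $x=0$ and apply Lemma \ref{lem:sigma} (i) twice. First, $h_{y,-\tau}(0)\leq w(y)=0$, so
\[
\sigma(h_{y,-\tau})\leq0.
\]
Second, there are points $y_k\in B_{3/4}'$ with $y_k\to y$ and $w(y_k)>0$. Then $h_{y_k,\tau}(0)\geq w(y_k)>0$, so $\sigma(h_{y_k,\tau})>0$, and in the limit
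\[
\sigma(h_{y,\tau})\geq0.
\]
Hence $\sigma(h_{y,t})=0$ for some $t\in[-\tau,\tau]$. Let $h:=h_{y,t}$. By \eqref{eq:contr} we have $|h-h_{y,\pm\tau}|\leq2\tau r=2Kr^{1+\alpha}$, and \eqref{eq:trap} gives the claim.
\end{proof}

\subsection{Optimal growth and proof of the theorem}\label{subsec:growth}
For $r\in(0,1]$ define
\[
\omega(r):=\begin{cases}r^{\min\{\alpha,1/2\}}&\text{if }\alpha\neq1/2,\\ r^{1/2}(2+|\ln r|)&\text{if }\alpha=1/2.\end{cases}
\]
The function $\omega$ is increasing, the quotient $\omega(r)/r^\alpha$ is nonincreasing and at least $1$, and $\sum_{k\geq0}\omega(2^{-k}r)\leq C\omega(r)$.

\begin{prop}[Optimal growth]\label{prop:growth}
For each $y\in\Gamma_w\cap B_{3/4}$ there is $b_y\in\R$ with $|b_y|\leq C$ such that
\[
\|\nabla w-b_ye_{n+1}\|_{\LL(B_r(y))}\leq C\omega(r)\qquad\text{for all }r\in(0,1/8].
\]
\end{prop}

\begin{proof}
\emph{Step 1: The even part.} Let $r\leq r_0$ and let $h$ be given by Proposition \ref{prop:select}. Then $|w_y^e-h^e|\leq Cr^{1+\alpha}$ in $B_r$, so Lemma \ref{lem:sigma} (iii) yields
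\[
\|w_y^e\|_{\LL(B_{r/2})}\leq2^{-3/2}\|w_y^e\|_{\LL(B_r)}+Cr^{1+\alpha}.
\]
For $m(r):=r^{-3/2}\|w_y^e\|_{\LL(B_r)}$ this reads $m(r/2)\leq m(r)+Cr^{\alpha-1/2}$. Since $m\leq C$ on $[r_0/2,r_0]$, we obtain
\[
m(r)\leq C+C\sum_{k\geq1,\ 2^kr\leq r_0}(2^kr)^{\alpha-1/2}\leq Cr^{-1/2}\omega(r),\qquad r\leq r_0.
\]

\emph{Step 2: The odd part.} Let $v:=w_y-\phi$ with $\phi$ from Lemma \ref{lem:phi}. For $\eta\in W^{1,2}_0(B_{r_0})$ both $\pm\eta^o$ are admissible in $P(F_y)$. Hence
\[
\int\nabla v^o\cdot\nabla\eta=\int(\nabla w_y+F_y)\cdot\nabla\eta^o-\int(\nabla\phi+F_y)\cdot\nabla\eta^o=0.
\]
So $v^o$ is an odd harmonic function in $B_{r_0}$, and it is bounded by $C$. With $b:=\p_{n+1}v^o(0)$ we get $|b|\leq C$ and $|v^o-bx_{n+1}|\leq C|x|^2$. Therefore $|w_y^o-bx_{n+1}|\leq C|x|^{1+\alpha}$ in $B_{r_0}$.

\emph{Step 3: Conclusion.} Steps 1 and 2 give $\|w_y-bx_{n+1}\|_{\LL(B_r)}\leq Cr\omega(r)$ for $r\leq r_0$. In the original variables, with $b_y:=b/(T_y)_{n+1,n+1}$, this becomes
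\[
\|w-b_yx_{n+1}\|_{\LL(B_r(y))}\leq Cr\omega(r)\qquad\text{for }r\leq c.
\]
Lemma \ref{lem:linear} (i) now proves the claim for $r\leq c/2$. For larger radii it follows from Proposition \ref{prop:lip}.
\end{proof}

It remains to combine this with the linear estimates away from $\Gamma_w$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat $U:=B_{1/2}^+$; the lower half-ball is handled in the same way. Fix $x_0\in U$ and let $d:=\min\{\dist(x_0,\Gamma_w),1/16\}>0$. There is $b$ with $|b|\leq C$ such that
\begin{equation}\label{eq:large}
\|\nabla w-be_{n+1}\|_{\LL(B_r(x_0))}\leq C\omega(r)\qquad\text{for all }r\in[d,1/16].
\end{equation}
Indeed, if $d=1/16$, take $b=0$ and use Proposition \ref{prop:lip}. Otherwise pick $y\in\Gamma_w$ with $|y-x_0|=d$. Then $B_r(x_0)\subset B_{2r}(y)$, and Proposition \ref{prop:growth} gives \eqref{eq:large} with $b=b_y$.

The set $B_d'(x_0)$ is convex and does not meet $\Gamma_w$. So it is empty, or $w$ is positive on all of it, or $w$ vanishes on it. Lemma \ref{lem:linear} (ii) and \eqref{eq:large} with $r=d$ therefore give
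\[
\osc_{B_\rho^+(x_0)}\nabla w\leq C(\rho/d)^\alpha\omega(d)\leq C\omega(\rho)\qquad\text{for }\rho\leq d/2.
\]
For $d/2<\rho\leq1/32$ we use \eqref{eq:large} with $r=2\rho$ instead. Since $|B_\rho(x_0)\cap U|\geq c\rho^{n+1}$, in both cases
\[
\inf_{p\in\R^{n+1}}\|\nabla w-p\|_{\LL(B_\rho(x_0)\cap U)}\leq C\omega(\rho)\qquad\text{for all }x_0\in U,\ \rho\leq1/32.
\]

We finish by Campanato's argument. Telescoping over dyadic radii shows that the average of $\nabla w$ over $B_\rho(x)\cap U$ differs from $\nabla w(x)$ by at most $C\sum_k\omega(2^{-k}\rho)\leq C\omega(\rho)$. If $x,\tilde x\in U$ and $\rho=2|x-\tilde x|\leq1/32$, the averages around $x$ and around $\tilde x$ differ by at most $C\omega(\rho)$. Thus
\[
|\nabla w(x)-\nabla w(\tilde x)|\leq C\omega(|x-\tilde x|).
\]
For $|x-\tilde x|>1/64$ the same bound follows from Proposition \ref{prop:lip}, which also controls $w$ and $\nabla w$. This proves (i) and (ii).
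\end{proof}

\end{document}
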